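\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}{Question}

\newcommand*{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\VR}{\mathcal{VR}}
\DeclareMathOperator{\ecc}{ecc}

\title[Rigid facets from dominating sets]{Rigid facets in the Vietoris--Rips complexes of hypercubes from dominating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Briggs, Feng and Wells used Hadamard matrices and the prime number theorem to show that the rigid facets of the Vietoris--Rips complex $\VR(Q_n;r)$ of the hypercube occur in super-polynomially many dimensions, as a function of $r$.
We give a short proof which needs neither tool and yields an exponential bound: for $r\geq 5$ and $n\geq r+2$, every even number from $3\cdot 2^{r-2}$ to $2^r$ is the size of an explicit rigid facet.
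\end{abstract}

\maketitle

\section{Introduction}

Give $Q_n=\{\pm1\}^n$ the Hamming distance $d$.
The simplices of the Vietoris--Rips complex $\VR(Q_n;r)$ are the non-empty subsets of $Q_n$ of diameter at most $r$.
A facet (maximal simplex) is \emph{rigid} if each of its vertices is at distance exactly $r$ from one of its vertices.
We write $f'(n;r)$ for the number of dimensions in which $\VR(Q_n;r)$ has a rigid facet.

Adamaszek and Adams \cite{AA22} determined the homotopy type of these complexes at scale $2$, and scale $3$ was treated by Shukla \cite{Shu23} and Feng \cite{F23}.
For general $r$, Adams and Virk \cite{AV23} used rigid facets of size $2^r$ to detect homology in dimension $2^r-1$.
Other work concerns connectivity \cite{BG23,BEG26} and collapsibility \cite{Sel26}.

The main theorem of Briggs, Feng and Wells \cite[Theorem 12]{BFW24} is the following.
Let $p_i$ be the $i$th prime, and suppose that for every $i$ there is a Hadamard matrix of order $4p_i^{\alpha_i}$ with $1\leq\alpha_i\leq\alpha$.
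Then, with a universal constant $c>0$,
\begin{equation}\label{eq:BFW}
    f'(n;r)\geq\exp\{cr^{1/(1+\alpha)}\}
\end{equation}
when $n$ is large compared to $r$.
(The estimate is one for large $r$; note that $f'(n;1)=1$.)
Hadamard's conjecture would allow $\alpha=1$, and they obtain $\alpha=4$ unconditionally from the matrices of Muzychuk and Xiang \cite{MX06}.
Their proof shows that Hadamard matrices give rigid facets, forms products of these facets, and tells the sizes apart by unique factorization.
The products are then counted using a lattice-point estimate, Stirling's formula and the prime number theorem.
We know of no other proof of \eqref{eq:BFW}.

In this paper we change the size of a facet by adding to it instead of multiplying it.
We work inside the product of a tetrahedron with $Q_{r-1}$, where over each antipodal pair of $Q_{r-1}$ one may place either four points or two.
The result is a rigid facet as long as the four-point option is used over a dominating set.
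Changing one choice at a time gives
\[
    f'(n;r)\geq 2^{r-3}+1\qquad\text{for all $r\geq5$ and $n\geq r+2$},
\]
which implies \eqref{eq:BFW} for every $\alpha$, with no hypothesis on Hadamard matrices.
The tetrahedron itself already occurs as a rigid facet in \cite{AV23,BFW24}; the new ingredient is the choice between four points and two.

Section~\ref{sec:pre} fixes notation.
The facets are constructed in Section~\ref{sec:construction} and counted in Section~\ref{sec:count}, which completes the proof of the main theorem.
The last two sections are supplements.
Section~\ref{sec:homology} shortens the proof of the theorem in \cite{BFW24} on the homology of $\VR(Q_n;r)$.
Section~\ref{sec:remarks} shows that $f'(n;r)$ is at most exponential in $r$, so that \cite[Question 4]{BFW24}, which asks whether the growth is exponential, has a positive answer.

\section{Notation and Preliminaries}\label{sec:pre}

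\textbf{Cubes.}
We identify $Q_k\times Q_m$ with $Q_{k+m}$, so distances add over the factors.
The all-ones vector is $\mathbf 1$.
The \emph{antipode} of $v\in Q_m$ is $-v$, and $d(v,w)+d(-v,w)=m$ for all $w\in Q_m$.
A set $W\subseteq Q_m$ is \emph{antipode-free} if $W\cap -W=\emptyset$, and \emph{dominating} if every point of $Q_m$ is within distance $1$ of a point of $W$.
\medskip

\textbf{Rigid facets.}
For a non-empty set $A\subseteq Q_m$, put $\ecc_A(y)=\max_{a\in A}d(y,a)$.
By definition, $A$ is a rigid facet of $\VR(Q_m;r)$ exactly when
\begin{equation}\label{eq:rigid}
    \ecc_A(y)=r\ \text{ for }y\in A,\qquad\text{and}\qquad\ecc_A(y)>r\ \text{ for }y\in Q_m\setminus A.
\end{equation}
In that case $A\times\{\mathbf 1\}$ is a rigid facet of $\VR(Q_n;r)$ for every $n\geq m$, because
\begin{equation}\label{eq:pad}
    \ecc_{A\times\{\mathbf 1\}}(y,z)=\ecc_A(y)+d(z,\mathbf 1).
\end{equation}
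This observation is from \cite[Proposition 4.4]{AV23} and \cite[Corollary 6]{BFW24}.
\medskip

\textbf{The tetrahedron.}
Let $T=\{x\in Q_3:x_1x_2x_3=1\}$.
Its four points are at pairwise distance $2$, and if $x\in Q_3\setminus T$, then $-x\in T$.
We fix one point $t\in T$.

\section{Dominating sets and rigid facets in \texorpdfstring{$Q_{r+2}$}{the hypercube}}\label{sec:construction}

\begin{prop}\label{prop:facet}
Let $W\subseteq Q_{r-1}$ be dominating and antipode-free, and set $U=Q_{r-1}\setminus(W\cup -W)$.
Then
\[
    A=(T\times W)\cup(\{t\}\times U)
\]
is a rigid facet of $\VR(Q_{r+2};r)$ with $2^{r-1}+2\abs W$ vertices.
\end{prop}

\begin{proof}
The sets $W$, $-W$ and $U=-U$ partition $Q_{r-1}$, so $\abs A=4\abs W+(2^{r-1}-2\abs W)$, as claimed.

Two points $(x,v)$ and $(x',v')$ of $T\times Q_{r-1}$ are at distance greater than $r$ if and only if $x\neq x'$ and $v'=-v$.
If both points lie in $A$ and $v'=-v$, then $v,v'\in U$, and so $x=x'=t$.
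Hence $A$ has diameter at most $r$.

To verify \eqref{eq:rigid}, it remains to find, for each $y=(x,v)\in Q_3\times Q_{r-1}$, a point of $A$ at distance at least $r$ from $y$, and at least $r+1$ if $y\notin A$.
Choose $w\in W$ within distance $1$ of $-v$, so that $d(v,w)\geq r-2$.

If $x\notin T$, then $(-x,w)\in A$ is at distance at least $3+(r-2)=r+1$ from $y$.

If $x\in T$, pick $x'\in T\setminus\{x\}$.
Then $(x',w)\in A$ is at distance at least $2+(r-2)=r$ from $y$.
If moreover $y\notin A$, then either $v\in -W$, or else $v\in U$ and $x\neq t$.
In the first case $A$ contains $(x',-v)$, and in the second it contains $(t,-v)$.
In either case this point is at distance $2+(r-1)=r+1$ from $y$.
\end{proof}

\section{Sizes of the rigid facets of \texorpdfstring{$\VR(Q_n;r)$}{the Vietoris--Rips complex}}\label{sec:count}

We now need dominating, antipode-free sets of many sizes.
The smallest one used below is a variant of the repetition code of length three.

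\begin{theorem}\label{thm:main}
If $r\geq5$ and $n\geq r+2$, then every even number from $3\cdot2^{r-2}$ to $2^r$ is the size of a rigid facet of $\VR(Q_n;r)$.
In particular, $f'(n;r)\geq2^{r-3}+1$.
\end{theorem}

\begin{proof}
Consider the nested sets
\[
    W_0=\{v\in Q_{r-1}:v_1v_2=v_3=v_4\}\quad\subseteq\quad W_1=\{v\in Q_{r-1}:v_1v_2=v_3\},
\]
of sizes $2^{r-3}$ and $2^{r-2}$.
The set $W_0$ is dominating: for any $v$, two of the three signs $v_1v_2$, $v_3$, $v_4$ agree, and the third can be made to agree with them by changing at most one coordinate.
The set $W_1$ is antipode-free: negating $v$ preserves $v_1v_2$ and reverses $v_3$.

Therefore Proposition~\ref{prop:facet} applies to every $W$ with $W_0\subseteq W\subseteq W_1$, and by \eqref{eq:pad} it gives a rigid facet of $\VR(Q_n;r)$ of size $2^{r-1}+2\abs W$.
Here $\abs W$ can be any integer from $2^{r-3}$ to $2^{r-2}$.
\end{proof}

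\begin{cor}
The bound \eqref{eq:BFW} holds unconditionally, with $c=1/4$, for all $\alpha\geq1$, $r\geq5$ and $n\geq r+2$.
\end{cor}

\begin{proof}
For $r\geq 5$ we have $(r-3)\log 2\geq r/4\geq r^{1/(1+\alpha)}/4$.
\end{proof}

\section{Non-trivial homology from Hadamard matrices}\label{sec:homology}

A \emph{Hadamard matrix} of order $m$ is a matrix $H\in\{\pm1\}^{m\times m}$ with $HH^T=H^TH=mI$.
Although such matrices played no part above, Briggs, Feng and Wells also use them to find homology \cite[Theorems 4 and 7]{BFW24}.
We keep their construction and their two moment computations, and shorten the check of maximality.
The last step is the cross-polytope argument of \cite[Section 4]{AV23}.

\begin{theorem}[\cite{BFW24}]
Suppose that $r\geq2$ and that there is a Hadamard matrix of order $2r$.
Then, for every $n\geq2r-1$, the complex $\VR(Q_n;r)$ has a rigid facet of size $2r$ and non-trivial homology in dimension $2r-1$.
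\end{theorem}

\begin{proof}
Let $H$ be such a matrix.
After negating some columns, we may write its columns as $(1,a)$, where $a$ ranges over a set $A\subseteq Q_{2r-1}$.
By orthogonality, the $2r$ points of $A$ are at pairwise distance $r$.

Suppose that $y\in Q_{2r-1}$ has $\ecc_A(y)\leq r$.
The entries of $u=H^T(1,y)$ are then $u_a=2r-2d(a,y)\geq0$.
Since $H\mathbf 1=(2r,0,\dots,0)$ and $HH^T=2rI$, we have
\[
    \sum_{a\in A}u_a=2r\qquad\text{and}\qquad\sum_{a\in A}u_a^2=(2r)^2.
\]
Thus $\sum_{a\neq b}u_au_b=0$, so only one entry $u_a$ is non-zero.
This entry equals $2r$, which means that $y=a$.
Hence $A$ is a rigid facet, and by \eqref{eq:pad} so is $A\times\{\mathbf 1\}\subseteq Q_n$.

For distinct $a,b\in A$ we have $d(a,-b)=r-1>0$ and $d(a,-a)=2r-1>r$.
So $(A\cup -A)\times\{\mathbf 1\}$ spans the boundary of a cross-polytope with $4r$ vertices, which is a $(2r-1)$-sphere.
Its fundamental cycle contains $A\times\{\mathbf 1\}$ with coefficient $\pm1$.
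A facet does not occur in the boundary of any simplex, so this cycle is not a boundary.
\end{proof}

\section{Concluding Remarks and Open Questions}\label{sec:remarks}

When $n=r+2$, every simplex is antipode-free, so $f'(n;r)\leq2^{r+1}$ and the bound in Theorem~\ref{thm:main} is within a factor of $16$ of the truth.
There is also an exponential upper bound valid for all $n$.
Its proof is a counting form of the branching method for the closest string problem, due to Gramm, Niedermeier and Rossmanith \cite{GNR03} and refined by Ma and Sun \cite{MS09}.

\begin{prop}
A rigid facet $A$ of $\VR(Q_n;r)$ has at most $(2e)^r$ vertices.
Consequently, $f'(n;r)\leq(2e)^r$.
\end{prop}

\begin{proof}
Let $N_j$ be the maximum, over $p\in Q_n$, of the number of points of $A$ at distance exactly $j$ from $p$; thus $N_0=1$.
Fix $p\in Q_n$ and $1\leq j\leq r$.
By \eqref{eq:rigid}, there is some $b\in A$ with $d(p,b)=r+s$ and $s\geq0$.
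Let $P$ consist of the $r+s$ points obtained from $p$ by changing one coordinate in which $p$ and $b$ differ.

Suppose that $y\in A$ has $d(p,y)=j$, and that $y$ agrees with $b$ in $k$ of these $r+s$ coordinates.
Then $y$ is at distance $j-1$ from $k$ points of $P$.
Also $r\geq d(y,b)=r+s+j-2k$, so $k\geq(j+s)/2$.
Double counting, and then using $j\leq r$, shows that the number of such $y$ is at most
\[
    \frac{2(r+s)}{j+s}N_{j-1}\leq\frac{2r}{j}N_{j-1}.
\]
Hence $N_j\leq(2r)^j/j!$ for $0\leq j\leq r$.
Taking $p\in A$ gives $\abs A\leq\sum_{j=0}^r(2r)^j/j!\leq2^re^r$.
\end{proof}

We have shown that $2^{r-3}<f'(n;r)\leq(2e)^r$ for $r\geq5$ and $n\geq r+2$.
The base of the exponential remains to be determined.

\begin{ques}
Is $\max_n f'(n;r)=2^{(1+o(1))r}$ as $r\to\infty$?
\end{ques}

\end{document}
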